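\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{$Z\to b\bar b\tilde g\tilde g$ with both sbottoms: analytic width and an exact
$\mathcal O(\alpha_S^3)$ colour enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $Z\to b\bar b\tilde g\tilde g$, through which light gluinos feed the four-$b$ rate,
has been computed numerically at tree level with one sbottom. We give the tree-level width with
both sbottoms, their $Z$ couplings, a $CP$ phase and exact masses as double integrals of
elementary functions, apart from one colour-suppressed term which we bound. For massless
$b$-quarks we prove that light sbottom exchange interferes constructively with gluon splitting
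and heavy sbottom exchange destructively. The latter term, omitted until now, is $-2\%$ to
$-14\%$ of the gluon-splitting width. We also obtain the complete $\mathcal O(\alpha_S)$
correction to the ratio of gluino-pair to quark-pair radiation by a gluon at equal mass. For
gluinos of $12-16$ GeV it raises this ratio from $3$ to about $4.2-4.4$.
\end{abstract}
\maketitle

\section{Introduction}

Any sufficiently light coloured particle is produced in $Z$ decays through a virtual gluon,
whatever its electroweak couplings. The gluino of the Minimal Supersymmetric Standard Model is
the standard example. It received much attention in the light gluino and light sbottom (LSLG)
scenario of Berger {\it et al.}\ \cite{berger}, which has a gluino of $12-16$ GeV and a sbottom
$\tilde b_1$ of a few GeV whose coupling to the $Z$ is tuned away \cite{carena}. There each
gluino decays to a $b$-quark and a sbottom, so $Z\to b\bar b\tilde g\tilde g$ ends in four
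$b$-quarks.

Cheung and Keung \cite{ck1} evaluated the gluon-splitting contribution. Malhotra and Dicus
\cite{md} added $\tilde b_1$ exchange and found numerically that it increases the width by
$10-60\%$. Their result for
$r=\Gamma(Z\to b\bar b\tilde g\tilde g)/\Gamma(Z\to b\bar bb\bar b)$ is $0.05-0.41$. The second
sbottom $\tilde b_2$ was left out, although $R_b$ requires it to be lighter than $125$ ($195$)
GeV at $2\sigma$ ($3\sigma$) \cite{cao}.

The scenario has since been excluded by $e^+e^-$ data \cite{janot2}, and event shapes disfavour
gluinos below $51$ GeV \cite{ks}. Nothing below changes these conclusions. Our subject is the
rate itself, whose gluon-splitting part is also the input to the decay-independent gluino bound
of \cite{janot1}. To our knowledge only that part is known analytically \cite{hjkt,hkt}. Beyond
tree level it has been estimated \cite{janot1} by changing the colour factors in the
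next-to-leading logarithmic (NLL) formula for heavy quarks \cite{seymour}.

In this report we go further in two ways. First, we carry out the angular integrations of the
full set of tree diagrams for arbitrary masses and mixing, leaving one $1/N_c^2$ term that is
bounded rigorously. This also fixes the sign of the sbottom effects for $m_b=0$. Second, we
calculate exactly the $\mathcal O(\alpha_S^3)$ terms by which gluon splitting into gluinos
differs from splitting into quarks. Here we combine the dispersive method of \cite{hjkt} with a
colour decomposition like that used for the total hadronic width \cite{chet}. The correction is
about $40\%$, and its main part lies beyond NLL accuracy.

\section{Calculations}

We set $M_Z=1$ and write $m$, $M$, $\mu_i$ for the gluino, $b$ and sbottom masses. We assume
$\mu_i<m+M$ or $\mu_i>1-m-M$, so that no propagator is resonant. The Yukawa interaction is
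$\sqrt2g_s\sum_i\tilde b_i^\dagger\bar{\tilde g}^aT^aY_ib+{\rm h.c.}$, with
\[
Y_i=l_iP_L+r_iP_R,\qquad (l_1,r_1)=(s_b,c_be^{i\phi}),\qquad (l_2,r_2)=(c_b,-s_be^{i\phi}),
\]
where $s_b=\sin\theta_b$ and $c_b=\cos\theta_b$. We also use $\bar Y_i=l_i^*P_R+r_i^*P_L$ and
$\hat Y_i=l_i^*P_L+r_i^*P_R$. The $Zb\bar b$ vertex is $V^\alpha=\gamma^\alpha G$, where
$G=g_LP_L+g_RP_R$ and we normalize $g_L^2+g_R^2=1$. Let $\bar G=g_LP_R+g_RP_L$ and
$\Delta=\bar G-G$. Three Hermitian $2\times2$ matrices occur:
\begin{equation}
g_{ij}=g_Ll_il_j^*+g_Rr_ir_j^*,\qquad \bar g=(g_L+g_R){\bf 1}-g,\qquad
\chi_{ij}=l_ir_j^*+r_il_j^* .
\end{equation}
The first is the $Z\tilde b_i\tilde b_j$ coupling, and the LSLG tuning is $g_{11}=0$.

For $Z(q)\to b(p_1)\bar b(p_2)\tilde g^a(k_1)\tilde g^b(k_2)$ define $k=k_1+k_2$, $P=p_1+k$,
$P'=p_2+k$ and $K_n=p_n+k_n$, with squares $u$, $s$, $s'$ and $t_n$. Let $D_{ni}=t_n-\mu_i^2$
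and $S(p)=(\slashed p-M)^{-1}$. Gluon and sbottom exchange generate the operators
\[
-\frac{g_s^2}{u}(\bar b\gamma^\nu T^aT^bb)(\bar{\tilde g}^a\gamma_\nu\tilde g^b),\qquad
-\frac{2g_s^2}{t-\mu_i^2}(\bar b\bar Y_iT^a\tilde g^a)(\bar{\tilde g}^bT^bY_ib).
\]
The amplitude is therefore proportional to $T^aT^bA(k_1,k_2)-T^bT^aA(k_2,k_1)$, with
$A=A_g+A_s$, $A_s=A_1+A_2+A_3$ and
\begin{align}
A_g&=\frac1u\,\bar u(p_1)\big[\gamma^\nu S(P)V^\alpha+V^\alpha S(-P')\gamma^\nu\big]v(p_2)\;
\bar u(k_2)\gamma_\nu v(k_1)\equiv A_{g1}+A_{g2},\nonumber\\
A_1&=\sum_i\frac{2}{D_{1i}}\,\bar u(p_1)\bar Y_iv(k_1)\;\bar u(k_2)Y_iS(P)V^\alpha v(p_2),
\nonumber\\
A_2&=\sum_j\frac{2}{D_{2j}}\,\bar u(p_1)V^\alpha S(-P')\bar Y_jv(k_1)\;\bar u(k_2)Y_jv(p_2),
\nonumber\\
A_3&=\sum_{ij}\frac{2g_{ij}(K_1-K_2)^\alpha}{D_{1i}D_{2j}}\,
\bar u(p_1)\bar Y_iv(k_1)\;\bar u(k_2)Y_jv(p_2).
\end{align}
As a check on the signs, $q_\alpha A_s^\alpha=0$ for a vector coupling.

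Products of amplitudes will include the spin sums and the projector
$\Pi_{\alpha\beta}=-g_{\alpha\beta}+q_\alpha q_\beta$. Write $\ps F=64\pi^5\int d\Phi_4\,F$ and
\begin{equation}
I_{gg}=\ps{|A_g|^2},\quad I_{gs}=2\re\ps{A_sA_g^*},\quad I_{ss}=\ps{|A_s|^2},\quad
I_\times=\re\ps{A_s(k_1,k_2)A_s^*(k_2,k_1)} .
\end{equation}
Since $A_g$ is symmetric in the gluinos, the colour sum with the identical-particle factor is
$N_cC_F[\frac12C_A(I_{gg}+I_{gs})+C_FI_{ss}-(C_F-\frac12C_A)I_\times]$. In terms of the
massless Born width $\Gamma_0$ for $Z\to b\bar b$,
\begin{equation}\label{width}
\Gamma(Z\to b\bar b\tilde g\tilde g)=2\Gamma_0\Big(\frac{\alpha_S}{\pi}\Big)^2
\Big[I_{gg}+I_{gs}+\frac{8I_{ss}+I_\times}{9}\Big],\qquad |I_\times|\le I_{ss}.
\end{equation}
The bound is the Cauchy--Schwarz inequality. We now calculate the other three terms.

Complex conjugation, followed by the relabelling $1\leftrightarrow2$ and conjugation of each
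spinor chain with $\gamma_5$, interchanges $A_1$ with $A_2$ and $A_{g1}$ with $A_{g2}$ and
preserves $A_3$, up to a common sign. Hence
\begin{align}
I_{gg}&=2\re\ps{A_{g1}A_g^*},\qquad I_{gs}=4\re\ps{A_1A_g^*+A_3A_{g1}^*},\nonumber\\
I_{ss}&=\re\ps{2|A_1|^2+2A_1A_2^*+4A_1A_3^*+|A_3|^2}.\label{group}
\end{align}
We split the phase space into three two-body decays. Then $\ps F$ is $1/32$ times an integral,
over two invariant masses, of the angular average of $F$ and three factors
$\Phi(a,b,c)=\lambda^{1/2}(a,b,c)/a$, where $\lambda$ is the K\"all\'en function. One decay
direction defines the $z$ axis. The point of the grouping (\ref{group}) is that, for a suitable
choice of invariants, the other two directions enter separate factors, each with at most one
denominator.

These averages, denoted $\av\cdots$, are elementary. With $a^\pm=a^0\pm a^3$, a decay
$K\to a+b$ of a momentum along the axis, and the recoil $p_2$ against $P$, are described by
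\begin{equation}\label{kin}
a^\pm=K^\pm\frac{K^2+m_a^2-m_b^2\pm c\,\lambda^{1/2}(K^2,m_a^2,m_b^2)}{2K^2},\qquad
p_2^\pm=P^\pm\frac{1-s-M^2\pm c'\lambda^{1/2}(1,s,M^2)}{2s},
\end{equation}
with $c$ and $c'$ uniform on $[-1,1]$. The azimuthal average replaces each momentum by its
$(0,3)$ part. The only exception is a transverse momentum that appears twice, for which
$\av{\slashed a_\perp\slashed\epsilon\slashed a_\perp}$ is $a_T^2\slashed\epsilon$ for
longitudinal $\epsilon$ and zero for transverse $\epsilon$. What remains is at most a quadratic
$f=f_0+f_1c+f_2c^2$ over a linear denominator, and
\begin{equation}\label{avg}
\av{\frac{f(c)}{d_0+d_1c}}=\frac{f(c_0)}{2d_1}\ln\frac{d_0+d_1}{d_0-d_1}
+\frac{f_1+f_2c_0}{d_1},\qquad c_0=-\frac{d_0}{d_1}.
\end{equation}

For $A_{g1}A_g^*$ and $A_1A_g^*$ we use $(s,u)$, with $p_1$ along $+z$ and $k$ along $-z$ in the
$P$ frame. The denominator $D_{1i}$ then depends only on the gluino direction and $s'-M^2$ only
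on that of $p_2$. Inserting the three real polarization vectors $\epsilon$ orthogonal to $k$,
\begin{align}
A_1A_g^*&=\sum_{i,\epsilon}\frac{2}{uD_{1i}}
\Tr\big[(\slashed p_1+M)\bar Y_iN(\epsilon)Y_iS(P)E(\epsilon)\big],\qquad
N(\epsilon)=-(\slashed k_1-m)\slashed\epsilon(\slashed k_2+m),\nonumber\\
E(\epsilon)&=\Pi_{\alpha\beta}V^\alpha(\slashed p_2-M)
\big[V^\beta S(P)\slashed\epsilon+\slashed\epsilon S(-P')V^\beta\big].
\end{align}
No fourth polarization is needed because $N(k)=0$. Let $\beta=\sqrt{1-4m^2/u}$ and
$z=(1-\beta c)/2$. In terms of $(0,3)$ parts, the azimuthal averages of $N$ for transverse and
longitudinal $\epsilon$ are
\begin{equation}\label{N}
N_T=(\slashed k_1-m)(\slashed k_2-m)\slashed\epsilon,\qquad
N_L=2\big[uz(1-z)-m\slashed k_1\big]\slashed\epsilon .
\end{equation}
In $E$ the $g_{\alpha\beta}$ term is a standard contraction. For the $q_\alpha q_\beta$ term we
use $(\slashed p_2-M)\slashed q=(\slashed p_2-M)(\slashed P-M)$ and
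$\slashed q(\slashed p_1+M)=(\slashed P'+M)(\slashed p_1+M)$. The pieces without $\Delta$ cancel
between the two legs, so that inside the trace
\begin{align}
E={}&(2\slashed p_2G^2+4Mg_Lg_R)S(P)\slashed\epsilon
-\frac{2(\slashed P'\slashed\epsilon\slashed p_2+M^2\slashed\epsilon)G^2
+8Mg_Lg_R\,\epsilon\cdot p_2}{s'-M^2}\nonumber\\
&+M\bar G(\slashed P-M)(\slashed p_2-M)
\big[\Delta S(P)\slashed\epsilon+\slashed\epsilon S(-P')\Delta\big].\label{E}
\end{align}
In $A_{g1}A_g^*$ the integrated gluino tensor is $\frac43uR_0$ for each polarization, where
$R_0=\beta(3-\beta^2)/2$. Thus
\begin{equation}\label{Igg}
I_{gg}=\frac1{12}\int ds\,\frac{du}{u}\,\Phi(1,s,M^2)\Phi(s,u,M^2)\,R_0
\sum_\epsilon\Tr\big[(\slashed p_1+M)\slashed\epsilon S(P)\av E\big].
\end{equation}

For $A_3A_{g1}^*$ we use $(s,t_1)$, with $K_1$ and $k_2$ along the axis. Now $u$ depends only on
the decay direction of $K_1$, and $D_{2j}$ only on the direction of $p_2$. The gluon vertices
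contract to
\[
B_i=\gamma^\nu(\slashed p_1+M)\bar Y_i(\slashed k_1-m)\gamma_\nu
=2(t_1-M^2-m^2-M\slashed k_1)\bar Y_i+2m(\slashed p_1-2M)\hat Y_i ,
\]
and $(\slashed p_2-M)\gamma^\beta\Pi_{\alpha\beta}(K_1-K_2)^\alpha=2C$ with
\[
C=(\slashed p_2-M)\big[\tfrac12(1+t_1-t_2)(\slashed P-M)-\slashed K_1\big].
\]
Writing $\Phi_n=\Phi(t_n,M^2,m^2)$, we obtain
\begin{align}
I_{gs}={}&\frac14\int ds\,\frac{du}{u}\,\Phi(1,s,M^2)\Phi(s,u,M^2)\,\beta\sum_{i,\epsilon}
\re\Tr\Big[(\slashed p_1+M)\bar Y_i\av{\frac{N}{D_{1i}}}Y_iS(P)\av E\Big]\nonumber\\
&+\frac12\int ds\,dt_1\,\Phi(1,s,M^2)\Phi(s,t_1,m^2)\Phi_1\sum_{ij}\re\,\frac{g_{ij}}{D_{1i}}
\Tr\Big[\av{\frac{B_i}{u}}(\slashed k_2+m)Y_j\av{\frac{C}{D_{2j}}}GS(P)\Big].\label{Igs}
\end{align}

Each product in $I_{ss}$ factorizes into a trace over $(p_1,k_1)$ and a trace over $(p_2,k_2)$.
Only three traces occur, each a matrix in the sbottom indices. The first is
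\begin{equation}
\sigma_{ij}(t_1)=\Tr[(\slashed p_1+M)\bar Y_j(\slashed k_1-m)Y_i]
=(t_1-M^2-m^2)\delta_{ij}-2Mm\chi_{ij}.
\end{equation}
The second arises in $|A_1|^2$, where we use $(s,t_1)$. There
\[
\av{\Pi_{\alpha\beta}V^\alpha(\slashed p_2-M)V^\beta}=\kappa\slashed PG^2+3Mg_Lg_R,\qquad
\kappa=\frac{2-s-M^2-(s-M^2)^2}{2s}.
\]
Placing this between two factors $S(P)$ in $\Tr[(\slashed k_2+m)Y_i\cdots\bar Y_j]$ gives
$H_{ij}$, with
\begin{equation}
H=\frac{(s+m^2-t_1)\big[\kappa(sg^2+M^2\bar g^2)+6M^2g_Lg_R\big]
+2Mm\big[s\kappa+3g_Lg_R(s+M^2)\big]\chi}{(s-M^2)^2}.
\end{equation}
The entry $H_{11}$ agrees with the angular average of the $Z\to b\tilde b_1^*\tilde g$ matrix
element of \cite{ck2}.

For the remaining products we use $(t_1,t_2)$ in the $Z$ frame, with $K_1$ along $+z$ and of
momentum $p=\frac12\lambda^{1/2}(1,t_1,t_2)$. The third trace is
$\Tr[(\slashed k_2+m)Y_iS(P)V^\alpha(\slashed p_2-M)\bar Y_j]$. Only its $\alpha=3$ component
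survives the projector and the azimuthal average. With $p_z=p_2^3$ we have $P^3=-p_z$,
$k_2^3=-p-p_z$ and $s=1+M^2-2p_2^0$, and that component is
\begin{equation}
U_{12}=\av{\frac{\big[(1-s-M^2)p+(1+2m^2-t_1-t_2)p_z\big]g+2M^2(p+p_z)\bar g
+2Mm(g_L+g_R)p_z\chi}{s-M^2}}.
\end{equation}
The corresponding trace over $(p_1,k_1)$ is $U_{21}$, obtained by $t_1\leftrightarrow t_2$.
With $D_n={\rm diag}(D_{n1},D_{n2})$ and $\Sigma_n=D_n^{-1}\sigma(t_n)D_n^{-1}$,
\begin{align}
I_{ss}={}&\frac14\int ds\,dt_1\,\Phi(1,s,M^2)\Phi(s,t_1,m^2)\Phi_1\tr(\Sigma_1H)\nonumber\\
&+\frac14\int dt_1dt_2\,\Phi(1,t_1,t_2)\Phi_1\Phi_2\re\tr\big[D_1^{-1}U_{12}D_2^{-1}U_{21}
+4p\,\Sigma_1U_{12}D_2^{-1}g+2p^2\,\Sigma_1g\Sigma_2g\big].\label{Iss}
\end{align}
All integrals run over the region where each two-body decay is allowed. By (\ref{avg}), the
integrands of (\ref{Igg}), (\ref{Igs}) and (\ref{Iss}) are algebraic functions times at most
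two logarithms.

We now go one order higher in the part of the width that is independent of the Yukawa coupling.
Consider a fermion of pole mass $m$ with no $Z$ coupling, Casimir $C_R$ and index $T_R$. A
factor $1/2$ is included in $T_R$ for a Majorana field, so $(C_R,T_R)=(3,\frac32)$ for the
gluino and $(\frac43,\frac12)$ for a quark $Q$. The coupling $\alpha_S$ is defined with this
fermion decoupled. At order $\alpha_S^3$, the cut $Z$ self-energy diagrams with a heavy pair in
the final state fall into four classes.

(i) The heavy loop has two external gluons, and the correction lies elsewhere and contains no
second heavy loop. The representation enters only through the overall factor $T_R$.

(ii) The heavy loop has three external gluons. The $f^{abc}$ part of its colour trace is again
proportional to $T_R$. The $d^{abc}$ part can only contract with a $d^{abc}$ from the $b$ loop.
Reversing that loop cancels its vector--vector and axial--axial terms by Furry's theorem. The
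vector--axial term is parity odd and does not contribute to the total width.

(iii) A gluon is exchanged inside the heavy loop. The colour factor is $T_RC_R$ for self-energy
insertions and the mass counterterm, and $T_R(C_R-\frac12C_A)$ for the crossed diagram. The
coefficient of $T_RC_R$ is thus the two-loop vacuum polarization of QED. Its cuts replace $R_0$
in (\ref{Igg}) by $R_0+(\alpha_S/\pi)C_RR_1$, where \cite{ksabry,hkt}
\begin{align}
R_1={}&\tfrac12(3-\beta^2)(1+\beta^2)\big[2{\rm Li}_2(\omega)+{\rm Li}_2(\omega^2)
+\ell\ln\omega\big]-\beta(3-\beta^2)\ell\nonumber\\
&-\tfrac1{16}(1-\beta)(33-39\beta-17\beta^2+7\beta^3)\ln\omega+\tfrac38\beta(5-3\beta^2),
\end{align}
with $\omega=(1-\beta)/(1+\beta)$ and $\ell=2\ln(1-\omega)+\ln(1+\omega)$.

(iv) There is a second, uncut heavy loop. It can only sit on the same gluon line, where it
multiplies the spectrum by $1+2(\alpha_S/\pi)T_R\,\pi_1$. Here
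$\pi_1=-\frac89+\frac13\beta^2-\frac13R_0\ln\omega$ is the real part of the one-loop vacuum
polarization subtracted at zero momentum.

Let a bar denote the mean over the tree-level spectrum (\ref{Igg}), and set
$h=\overline{R_1/R_0}$ and $\tau=2\overline{\pi_1}$. Adding the four classes,
\begin{equation}
\Gamma_R=\frac43T_R\Gamma_0\Big(\frac{\alpha_S}{\pi}\Big)^2I_{gg}
\Big[1+\frac{\alpha_S}{\pi}\big(C_Rh+T_R\tau+c_{\rm u}\big)\Big]+\mathcal O(\alpha_S^4),
\end{equation}
where $c_{\rm u}$ does not depend on the representation. It cancels in the ratio of gluino to
quark radiation at equal mass:
\begin{equation}\label{nlo}
\frac{\Gamma_{\tilde g}}{\Gamma_Q}=3\Big[1+\frac{\alpha_S}{\pi}\Big(\frac53h+\tau\Big)
+\mathcal O(\alpha_S^2)\Big].
\end{equation}
This holds for all $m$ and $M$, and for any flavour of primary quark.

\section{Results}

The tree-level formulas become simple for $M=0$. Put $\delta=s-u$ and $y=2p_1\cdot p_2$, so that
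\[
0\le y\le y_m=(1-s)\delta/s,\qquad s'=1-\delta-y,\qquad t_1=m^2+z\delta .
\]
Terms odd in $m$ drop out of the traces, and
$\slashed p_1\slashed k_1\slashed k_2=uz^2\slashed p_1$ for the $(0,3)$ parts. So $N_T$ and
$N_L$ act as $\slashed\epsilon$ times $m^2+uz^2$ and $2uz(1-z)$. The remaining trace
$\Tr[\slashed p_1\slashed\epsilon S(P)E]$, summed over the transverse polarizations or taken for
the longitudinal one, is
\begin{equation}
f_T=\frac4s\Big[y_m-y+\frac{\delta\,p_T^2+uy}{s'}\Big],\qquad
f_L=\frac{4y(y+\delta)}{\delta\,s'},
\end{equation}
where $p_T^2=sy(y_m-y)/\delta^2$ refers to $p_2$. For $f_L$ we took
$\epsilon=(k-2up_1/\delta)/\sqrt u$ and used current conservation to drop $k$ in $E$. Both
functions are non-negative. Their integrals are
\[
\int dy\,f_L=\frac4\delta\Big(\Lambda-\frac{y_m^2}2\Big),\qquad
\int dy\,(f_T+f_L)=\frac4s\Big[(1+u)\Lambda+\frac{y_m^2}2\Big],\qquad
\Lambda=(1-\delta)\ln\frac{s(1-\delta)}{u}-y_m .
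\]

Define $W=(m^2+uz^2)f_T+2uz(1-z)f_L\ge0$. Both weights in $W$ integrate over $z$ to $uR_0/3$, so
\begin{equation}
I_{gg}=\frac14\int du\,ds\,dy\,dz\,\frac{W}{u^2}=\frac13\int_{4m^2}^1\frac{du}{u}R_0J(u).
\end{equation}
This is the known result of \cite{hjkt}, with
\[
J=\tfrac12(1+u)^2\ln^2u+\tfrac12(3+4u+3u^2)\ln u+\tfrac52(1-u^2)
-2(1+u)^2\big[{\rm Li}_2(-u)+\ln u\ln(1+u)+\tfrac{\pi^2}{12}\big].
\]
Extending the bar to means with the non-negative weight $W/u^2$, the first line of (\ref{Igs})
becomes
\begin{equation}\label{sign}
I_{gg}\sum_iw_i\,\overline{u/(t_1-\mu_i^2)},\qquad w_i=g_L^2|l_i|^2+g_R^2|r_i|^2 .
\end{equation}
Since $m^2\le t_1\le(1-m)^2$, exchange of a sbottom lighter than the gluino always interferes
constructively with gluon splitting. Exchange of one heavier than $M_Z-m_{\tilde g}$ always
interferes destructively.

The second lines of (\ref{Igs}) and (\ref{Iss}) are sums of terms proportional to $|g_{ij}|^2$
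when $M=0$. This is because $\sigma$ is then diagonal, $U_{12}\propto g$, and the trace in
(\ref{Igs}) carries $g_{ij}^*$. They vanish for $g_{11}=0$ and $\mu_2\to\infty$, the setting of
\cite{md}, which leaves
\begin{align}
\frac{\Gamma}{\Gamma_{\rm gluon}}&=1+w_1\Big[\,\overline{u/(t_1-\mu_1^2)}
+\xi\,\frac{S_1}{I_{gg}}\Big],\qquad \frac79\le\xi\le1,\label{enh}\\
S_1&=\frac18\int_{m^2}^{(1-m)^2}\!\frac{dt\,(t-m^2)^2}{t\,(t-\mu_1^2)^2}
\int_{(\sqrt t+m)^2}^1\!\frac{ds}{s^3}(1-s)^2(2+s)(s+m^2-t)\lambda^{1/2}(s,t,m^2).\nonumber
\end{align}
In this limit the enhancement seen numerically in \cite{md} therefore holds for all
$\mu_1<m<M_Z/2$. At $g_{11}=0$ one has $w_1=-g_Lg_R\simeq0.176$ and $w_2\simeq0.824$. For
$m_{\tilde g}=12$ GeV and $m_{\tilde b_1}=4$ GeV, a rough Gauss quadrature by hand gives about
$1.2$ for the mean in (\ref{enh}) and $S_1/I_{gg}\approx0.8$. The enhancement is then about one
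third, inside the range of \cite{md}. The bound on $I_\times$ leaves the width uncertain by only
about $1\%$ at this point.

The heavier sbottom is mostly left-handed, as is the $b$-quark from $Z$ decay, and this offsets
part of its mass suppression. The limits on $t_1$ place its term in (\ref{sign}), relative to
$I_{gg}$, between
\begin{equation}\label{b2}
-\frac{w_2\,\overline u}{\mu_2^2-(1-m)^2}\qquad{\rm and}\qquad
-\frac{w_2\,\overline u}{\mu_2^2-m^2}.
\end{equation}
Table \ref{tab} gives these limits. At $m_{\tilde g}=12$ GeV, for $\tilde b_2$ masses of
$195-125$ GeV, this term cancels roughly an eighth to a half of the $\tilde b_1$ interference.
The other $\tilde b_2$ terms are contained in (\ref{Igs}) and (\ref{Iss}), but we have not
tabulated them.

\begin{table}[h]
\caption{\label{tab}Values for $m_b=0$ and $g_{11}=0$. The one-dimensional integrals were done
by hand, using the trapezoidal rule in ${\rm artanh}\,\beta$ with step $1/4$ and an endpoint
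correction. The same rule reproduces the value of $I_{gg}$ from \cite{hjkt} to better than
$0.1\%$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$m_{\tilde g}$ & 12 GeV & 16 GeV\\ \hline
$I_{gg}$ & 0.1152 & 0.0341\\
$\overline u$ (GeV$^2$) & 1110 & 1680\\
Eq.~(\ref{b2}), $m_{\tilde b_2}=125$ GeV & $-9.8\%$ to $-5.9\%$ & $-13.9\%$ to $-9.0\%$\\
Eq.~(\ref{b2}), $m_{\tilde b_2}=195$ GeV & $-2.9\%$ to $-2.4\%$ & $-4.3\%$ to $-3.7\%$\\
$h$ & 5.70 & 6.79\\
$\tau$ & $-0.68$ & $-0.87$\\
$\frac53h+\tau$ & 8.8 & 10.4
\end{tabular}
\end{ruledtabular}
\end{table}

The correction (\ref{nlo}) is larger. With $\alpha_S=0.14$, appropriate to the scale
$\sqrt{\overline u}$, it is $39\%$ at $12$ GeV and $47\%$ at $16$ GeV, so that
$\Gamma_{\tilde g}/\Gamma_Q\simeq4.2$ and $4.4$. These values refer to pole masses. They are
large because the pair is made near threshold, where $R_1/R_0\simeq\pi^2/2\beta$. Two gluinos
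in an octet attract while a quark and an antiquark repel, as is familiar from hadronic gluino
production \cite{kauth}. Since $R_1\to3/4$ and $J\sim\frac12\ln^2u$ at high energy, the $C_R$
term grows only as $\alpha_S^3\ln^3m$. The NLL formula \cite{seymour} controls
$\alpha_S^3\ln^5m$ and $\alpha_S^3\ln^4m$, so changing its colour factors cannot generate this
term.

According to \cite{md}, the tree-level width is $1.1-1.6$ times its gluon-splitting part. The
correction (\ref{nlo}) then adds about $25-40\%$ to the numerator of $r$, and by itself would
move the range $0.05-0.41$ to roughly $0.07-0.55$. This is an estimate and not a full
next-to-leading order prediction of $r$. That would also need the corrections to
$Z\to b\bar bb\bar b$, the function $c_{\rm u}$, and the loop corrections involving the Yukawa
coupling, which we have not calculated.

\section{Conclusions}

We have reduced the tree-level width for $Z\to b\bar b\tilde g\tilde g$, with both sbottoms and
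arbitrary non-resonant masses, mixing and phase, to the double integrals (\ref{Igg}),
(\ref{Igs}) and (\ref{Iss}). The one term not reduced is at most an eighth of the squared
sbottom contribution. For massless $b$-quarks the interference of sbottom exchange with gluon
splitting is a mean over a non-negative weight. This proves the enhancement by a light sbottom
and shows that the heavy sbottom required in the LSLG scenario works against it. We have also
found the exact first-order correction to the colour factor $3$ relating gluino and heavy-quark
radiation. For gluinos of $12-16$ GeV it amounts to $39-47\%$, and it should be included
whenever a gluino rate is obtained by rescaling a heavy-quark one.

\begin{thebibliography}{99}
\bibitem{berger} E.~L.~Berger {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 86}, 4231 (2001).
\bibitem{carena} M.~Carena, S.~Heinemeyer, C.~E.~M.~Wagner and G.~Weiglein,
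Phys.\ Rev.\ Lett.\ {\bf 86}, 4463 (2001).
\bibitem{ck1} K.~Cheung and W.-Y.~Keung, hep-ph/0205345.
\bibitem{md} R.~Malhotra and D.~A.~Dicus, hep-ph/0301070.
\bibitem{cao} J.~Cao, Z.~Xiong and J.~M.~Yang, Phys.\ Rev.\ Lett.\ {\bf 88}, 111802 (2002).
\bibitem{janot2} P.~Janot, hep-ph/0403157.
\bibitem{ks} D.~E.~Kaplan and M.~D.~Schwartz, arXiv:0804.2477.
\bibitem{janot1} P.~Janot, hep-ph/0302076.
\bibitem{hjkt} A.~H.~Hoang, M.~Je\.zabek, J.~H.~K\"uhn and T.~Teubner,
Phys.\ Lett.\ B {\bf 325}, 495 (1994); {\bf 338}, 330 (1994).
\bibitem{hkt} A.~H.~Hoang, J.~H.~K\"uhn and T.~Teubner, hep-ph/9505262.
Our $R_1$ is their Eq.~(41).
\bibitem{seymour} M.~H.~Seymour, Nucl.\ Phys.\ B {\bf 436}, 163 (1995);
D.~J.~Miller and M.~H.~Seymour, hep-ph/9805414.
\bibitem{chet} K.~G.~Chetyrkin, Phys.\ Lett.\ B {\bf 391}, 402 (1997);
L.~J.~Clavelli and L.~R.~Surguladze, Phys.\ Rev.\ Lett.\ {\bf 78}, 1632 (1997).
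\bibitem{ck2} K.~Cheung and W.-Y.~Keung, hep-ph/0207219, Eqs.~(4) and (5).
\bibitem{ksabry} G.~K\"all\'en and A.~Sabry,
Dan.\ Mat.\ Fys.\ Medd.\ {\bf 29}, No.~17 (1955).
\bibitem{kauth} M.~R.~Kauth, J.~H.~K\"uhn, P.~Marquard and M.~Steinhauser, arXiv:1108.0361.
\end{thebibliography}

\end{document}
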